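\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[parfill]{parskip}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\one}{\mathbf{1}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\sk}[1]{\langle #1 \rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Torus}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
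\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title[Wiener-Wintner theorems without amenability]{Topological
Wiener-Wintner theorems without amenability or unique ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize by their eigenfunctions the mean ergodic semigroups on
$C(K,H)$, $H$ a Hilbert space, that are dominated by a semigroup of Markov
operators. Nothing is assumed about the Markov semigroup. For weighted
Koopman operators the invariant measures need only be tested on pairs of
ergodic measures, while for Markov operators no finite number suffices. We
apply this to compact group extensions.
\end{abstract}

\maketitle

Let $S$ be the Koopman operator of a continuous self-map of a compact space
$K$. A topological Wiener-Wintner theorem tells for which $f\in C(K)$ and
$\lambda\in\Torus$ the averages
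\begin{equation}\label{eq:star}
\frac1n\sum_{j=1}^n\lambda^jS^jf \tag{$\star$}
\end{equation}
converge in the supremum norm. For a uniquely ergodic map this happens
precisely when their $L^2$-limit is zero or a continuous eigenfunction, by
results of Robinson \cite{robinson} and Lenz \cite{lenz}. Versions for
cocycles are due to Walters \cite{walters}, Santos and Walkden \cite{santos}
and Lenz \cite{lenz-a}.

Schreiber \cite[Theorem~1.7]{schreiber} replaced the powers of $S$ in
\eqref{eq:star} by an amenable, uniquely ergodic semigroup $\cS$ of Markov
operators, and $\lambda$ by a character $\chi$. He proved that $\chi\cS$ is
mean ergodic if and only if each of its fixed functions in $L^2$ comes from
a fixed function in $C(K)$. Bartoszek and \'Spiewak \cite{bartoszek} kept
amenability and weakened unique ergodicity to mean ergodicity of $\cS$.
These are the results closest to ours. The unweighted problem is studied by
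Kreidler \cite{kreidler} for amenable Markov semigroups and by Brice\~no and
Iommi \cite{briceno} for semigroup actions with an invariant measure on
every compact orbit closure. Gutman and Lian \cite{gutman} treat nilsequence
weights on minimal $\Z$-systems.

We remove all hypotheses on the Markov semigroup $\cS$. In particular, it
may have no invariant measure. The role of the invariant measures is taken
by the minimal compact convex invariant sets $Q$ of probability measures.
Each of them carries an $L^2$-space. This is in general not a Hilbert space,
but we show that the minimal norm argument of Alaoglu and Birkhoff
\cite{alaoglu} still works in it.

The first part deals with semigroups $\T$ on $C(K,H)$ dominated by $\cS$,
which covers both characters and cocycles. The main result,
Theorem~\ref{thm:main}, says that $\T$ is mean ergodic if and only if its
continuous fixed functions are dense among the measurable ones for every
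invariant measure, and $\T$ has no nonzero fixed vector over a set $Q$
singular to all invariant measures. The second condition is automatic if
$\cS$ is amenable or mean ergodic. Theorem~\ref{thm:local} is the
corresponding result for a single function.

The second part concerns Koopman operators. Here it is enough to test two
ergodic measures at a time (Theorems~\ref{thm:two-local}
and~\ref{thm:two}). This decides the uniform convergence of \eqref{eq:star}
for every continuous map. Examples show that one measure is not enough, that
no finite number is enough for Markov operators, and that the condition on
singular sets is needed even for minimal, uniquely ergodic group actions.

The third part characterizes mean ergodicity of compact group extensions of
arbitrary semigroup actions. Uniformity of the convergence in the weight is
not considered in this paper.

\section{Semigroups dominated by Markov operators}
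\label{sec:markov}

Let $G$ be a semigroup, without any topology. A \emph{representation} of $G$
on a Banach space $X$ is a family $\T=\{T_g:g\in G\}$ of linear contractions
with $T_{g_1}T_{g_2}=T_{g_2g_1}$. We assume that $G$ has a unit represented
by $I$; adjoining one does not affect mean ergodicity. The letters $p,q$
denote finitely supported probability measures on $G$, and
$T_p:=\sum_gp(g)T_g$.

We use the terminology of \cite{schreiber}. Let $\ol{\co}\,\T$ be the closed
convex hull of $\T$ in the strong operator topology. Then $\T$ is \emph{mean
ergodic} if some $P\in\ol{\co}\,\T$, the \emph{mean ergodic projection},
satisfies $PT_g=T_gP=P$ for all $g$. A \emph{right ergodic net} is a net
$(A_\alpha)$ in $\ol{\co}\,\T$ with $A_\alpha(I-T_g)\to0$ strongly for all
$g$. We write $\Fix\T$ for the fixed space, $\T'$ for the adjoint semigroup,
$Y_f:=\ol{\lin}\,\T f$ for $f\in X$, and
\[
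R(\T):=\ol{\lin}\rg(I-\T),\qquad
N(\T):=\{f\in X:\ \inf\nolimits_q\|T_qT_pf\|=0\text{ for all }p\}.
\]
The following facts are essentially known (cf.\ \cite{nagel},
\cite[Chapter~2]{krengel}). We prove them since amenability is not
available.

\begin{lemma}\label{lem:abstract}
Let $\T$ be a representation of $G$ on $X$.
\begin{enumerate}[(a)]
\item $N(\T)\subseteq R(\T)$, and both are closed invariant subspaces.
\item $\|h\|\le\|h+k\|$ for $h\in\Fix\T$ and $k\in N(\T)$, so that
$\Fix\T\oplus N(\T)$ is a closed direct sum. The semigroup $\T$ is mean
ergodic on a closed invariant subspace $Y$ if and only if
$Y\subseteq\Fix\T\oplus N(\T)$, and then its mean ergodic projection is
$h+k\mapsto h$.
\item A right ergodic net $(A_\alpha)$ exists if and only if $N(\T)=R(\T)$.
Every such net tends to $0$ on $R(\T)$ and satisfies
$\lim_\alpha\|A_\alpha f\|=\inf_p\|T_pf\|$ for all $f\in X$.
\item A bounded operator intertwining $\T$ with a representation $\cU$ maps
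$\Fix\T$ into $\Fix\cU$ and $N(\T)$ into $N(\cU)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): The set $N(\T)$ is closed and stable under scalars and under all $T_p$.
Given $k_1,\dots,k_n\in N(\T)$ and $\e>0$, choose successively $p_j$ with
$\|T_{p_j}\cdots T_{p_1}k_j\|<\e$. The product $T_{p_n}\cdots T_{p_1}$ is an
operator $T_q$ with
\begin{equation}\label{eq:simult}
\|T_qk_j\|<\e\qquad(j=1,\dots,n).
\end{equation}
Applied to $T_pk_1$ and $T_pk_2$ this shows $k_1+k_2\in N(\T)$. The
remaining claims follow from $f-T_pf\in R(\T)$ for all $f$ and $p$.

(b): The inequality follows from $\|h+T_qk\|\le\|h+k\|$. If
$Y\subseteq\Fix\T\oplus N(\T)$, then $P(h+k):=h$ belongs to
$\ol{\co}\,\T|_Y$ by \eqref{eq:simult}, and $PT_g=T_gP=P$ on $Y$.
Conversely, let $P$ be a mean ergodic projection on $Y$ and $f\in Y$. Then
$Pf\in\Fix\T$ and $PT_p(f-Pf)=0$ for all $p$, whence $f-Pf\in N(\T)$.

(c): If $N(\T)=R(\T)$, then \eqref{eq:simult} yields a right ergodic net,
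indexed by the finite subsets of $R(\T)$ and by $\e$. Conversely, a right
ergodic net is bounded and so tends to $0$ on the invariant space $R(\T)$,
which gives $R(\T)\subseteq N(\T)$. Since $f-T_pf\in R(\T)$, we get
$\limsup_\alpha\|A_\alpha f\|\le\|T_pf\|$, while
$\|A_\alpha f\|\ge\inf_p\|T_pf\|$ for all $\alpha$.

Assertion (d) is immediate from the definitions.
\end{proof}

From now on $K$ is a nonempty compact Hausdorff space and
$\cS=\{S_g:g\in G\}$ is a representation on $C(K)$ by \emph{Markov
operators}, i.e., $S_g\ge0$ and $S_g\one=\one$. The set $M^1(K)$ of regular
Borel probability measures carries the weak$^*$ topology. An \emph{invariant
measure} is an element of $M^1(K)\cap\Fix\cS'$, and the extreme points of
this set are the \emph{ergodic measures}. Let $H$ be a complex Hilbert
space. For $f\in C(K,H)$ we put $|f|(x):=\|f(x)\|_H$ and denote the supremum
norm by $\|f\|$.

\begin{definition}
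A representation $\T$ of $G$ on $C(K,H)$ is \emph{dominated by $\cS$} if
\[
|T_gf|\le S_g|f|\qquad(g\in G,\ f\in C(K,H)).
\]
\end{definition}

For instance, $\chi\cS=\{\chi(g)S_g:g\in G\}$ is dominated by $\cS$ for each
character, i.e., multiplicative map, $\chi:G\to\Torus$. For the rest of this
section $\T$ is any representation dominated by $\cS$.

Already for $\T=\cS$ the criterion of \cite{schreiber} fails if either of
its two hypotheses is dropped.

\begin{example}\label{ex:simple}
(a) Let $\cS$ be generated by the Koopman operator of $x\mapsto x^2$ on
$[0,1]$. The ergodic measures are $\delta_0$ and $\delta_1$, and for each of
them every $L^2$-function is represented by a constant. But $\cS$ is not
mean ergodic, since $\Fix\cS=\CC\one$ does not separate $\delta_0$ from
$\delta_1$.

(b) Let the free group $F_2$ act on the disjoint union of its boundary $B$
and a fixed point $*$. As $B$ carries no invariant measure, $\delta_*$ is
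the only one. Again every $L^2$-function is represented by a constant. If
$\cS$ had a mean ergodic projection $P$, then $P'\delta_b$ would be an
invariant measure on $B$ for $b\in B$.
\end{example}

We therefore look at sets of measures. Let $M\subseteq M^1(K)$ be nonempty,
compact, convex and $\cS'$-invariant. By Zorn's lemma $M$ contains a set $Q$
which is minimal with these properties. We call such a $Q$ a \emph{minimal
set}. For groups these are irreducible affine flows in the sense of
Furstenberg (see \cite[Chapter~III]{glasner}). The minimal sets with one
element are the sets $\{\mu\}$ with $\mu$ invariant.

For $f,k\in C(K,H)$ and $m\in M^1(K)$ put
\[
\sk{f,k}_m:=\int_K\sk{f(x),k(x)}_H\,dm(x),\qquad
\|f\|_m:=\sk{f,f}_m^{1/2},\qquad \|f\|_M:=\max_{m\in M}\|f\|_m .
\]
Let $L^2(M,H)$ be the Hausdorff completion of $C(K,H)$ for $\|\cdot\|_M$.
Spaces of this type are familiar from the theory of sublinear expectations
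\cite{denis}. The forms $\sk{\cdot,\cdot}_m$, $m\in M$, extend to
$L^2(M,H)$. By uniform approximation, $m\mapsto\sk{f,k}_m$ is continuous and
affine on $M$ for all $f,k\in L^2(M,H)$, and the formula for $\|f\|_M$
remains valid. From $|T_pf|^2\le(S_p|f|)^2\le S_p|f|^2$ we obtain
\begin{equation}\label{eq:dom}
\|T_pf\|_m\le\|f\|_{S_p'm}.
\end{equation}
Hence $\T$ extends to a representation $\T_M$ on $L^2(M,H)$, whose operators
we still denote by $T_g$ and for which \eqref{eq:dom} holds for all
$m\in M$.

For $M=M^1(K)$ we recover $C(K,H)$. For $M=\{\mu\}$ we get the usual space
$L^2(K,H,\mu)$ and write $\T_\mu$. For $h\in L^2(K,H,\mu)$, the notation
$h\in\Fix\T$ means that $h$ has a representative in $\Fix\T$.

We shall use the minimax theorem \cite{fan} in the following form. If $C$ is
a nonempty convex set and $\Phi:C\times M\to\R$ is convex in the first
variable and continuous and affine in the second, then
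$\inf_C\max_M\Phi=\max_M\inf_C\Phi$.

\begin{lemma}\label{lem:minimax}
Let $C\subseteq L^2(M,H)$ be nonempty, convex and invariant. Then there is a
minimal set $Q\subseteq M$ such that
\[
\inf_{k\in C}\|k\|_m=\inf_{k\in C}\|k\|_Q=\inf_{k\in C}\|k\|_M
\qquad\text{for all }m\in Q.
\]
\end{lemma}

\begin{proof}
The function $\varphi(m):=\inf_{k\in C}\|k\|_m^2$ is concave and upper
semicontinuous on $M$. By the minimax theorem its maximum is
$\inf_{k\in C}\|k\|_M^2$. By \eqref{eq:dom},
\[
\varphi(S_g'm)\ge\inf_{k\in C}\|T_gk\|_m^2\ge\varphi(m).
\]
So the set on which $\varphi$ is maximal is nonempty, compact, convex and
invariant. Any minimal set $Q$ inside it will do, because
$\|k\|_m\le\|k\|_Q\le\|k\|_M$ for $m\in Q$.
\end{proof}

Let $Q$ be a minimal set. For $f\in L^2(Q,H)$ we write $f\perp\Fix\T_Q$ if
$\sk{f,h}_m=0$ for all $h\in\Fix\T_Q$ and all $m\in Q$. The next result
takes the place of von Neumann's ergodic theorem.

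\begin{prop}\label{prop:neumann}
Let $Q$ be a minimal set.
\begin{enumerate}[(a)]
\item Every nonempty closed convex invariant set $C\subseteq L^2(Q,H)$ has a
unique element of minimal norm, and this element is fixed.
\item $\sk{T_pf,h}_m=\sk{f,h}_{S_p'm}$ for all $f\in L^2(Q,H)$,
$h\in\Fix\T_Q$, $m\in Q$ and all $p$.
\item $N(\T_Q)=\{f\in L^2(Q,H):f\perp\Fix\T_Q\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a): Let $c:=\inf_{k\in C}\|k\|_Q$. Since $Q$ is minimal,
Lemma~\ref{lem:minimax} with $M=Q$ gives $\|k\|_m\ge c$ for all $k\in C$ and
\emph{all} $m\in Q$. The parallelogram law for each $\|\cdot\|_m$ therefore
yields
\[
\|k-l\|_Q^2\le2\|k\|_Q^2+2\|l\|_Q^2-4c^2\qquad(k,l\in C).
\]
Thus minimizing sequences are Cauchy and $C$ has exactly one element of norm
$c$. The contractions $T_g$ fix it.

(b): Lemma~\ref{lem:minimax} with $C=\{h\}$ shows that $\|h\|_m$ does not
depend on $m\in Q$. By \eqref{eq:dom} the form
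$\beta(f,k):=\sk{f,k}_{S_p'm}-\sk{T_pf,T_pk}_m$ is positive semidefinite. As
$\beta(h,h)=0$, the Cauchy-Schwarz inequality gives $\beta(f,h)=0$.

(c): By (b) the right-hand side is a closed invariant subspace, and its only
fixed vector is $0$. By (a) the closed convex hull of every orbit in it
contains $0$. So it is contained in $N(\T_Q)$.

Now suppose that $f\not\perp\Fix\T_Q$. Then there is $h\in\Fix\T_Q$ such
that $a(m):=\operatorname{Re}\sk{f,h}_m$ takes a negative value on $Q$. By
minimality, the measures $S_p'm$ are dense in $Q$ for each $m\in Q$. Hence
the minimax theorem gives
\[
\inf_p\max_{m\in Q}a(S_p'm)=\max_{m\in Q}\inf_pa(S_p'm)=\min_Qa<0 .
\]
Choose $p$ and $\delta>0$ with $a(S_p'm)\le-\delta$ for all $m\in Q$. By (b),
$\operatorname{Re}\sk{T_qT_pf,h}_m=a(S_p'S_q'm)\le-\delta$ for all $q$, and
so $f\notin N(\T_Q)$.
\end{proof}

For an invariant measure $\mu$ let $P_\mu$ be the orthogonal projection of
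$L^2(K,H,\mu)$ onto $\Fix\T_\mu$. For $Q=\{\mu\}$,
Proposition~\ref{prop:neumann} is the classical fact that $\T_\mu$ is mean
ergodic with projection $P_\mu$ and that
\begin{equation}\label{eq:psi}
\psi_f(\mu):=\|P_\mu f\|_\mu^2=\inf_p\|T_pf\|_\mu^2 .
\end{equation}

We first characterize mean ergodicity at a single function. For $Q=\{\mu\}$,
condition (1) below reads $P_\mu f\in\Fix\T$, which is the condition of
\cite[Theorems~1.8 and~2.9]{schreiber}.

\begin{thm}\label{thm:local}
Let $\cS$ be a representation of a semigroup $G$ by Markov operators on
$C(K)$ and let $\T$ be dominated by $\cS$. For $f\in C(K,H)$ the following
assertions are equivalent.
\begin{enumerate}[(1)]
\item For every minimal set $Q$ there is $h_Q\in\Fix\T$ with
$f-h_Q\perp\Fix\T_Q$.
\item There is $h\in\Fix\T$ with $f-h\perp\Fix\T_Q$ for every minimal set
$Q$.
\item $\T$ is mean ergodic on $Y_f$.
\end{enumerate}
In this case the mean ergodic projection maps $f$ to $h$.
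\end{thm}

\begin{proof}
(2)$\Leftrightarrow$(3): Let $k\in C(K,H)$. Lemma~\ref{lem:minimax} with
$M=M^1(K)$, applied to the convex hull of the orbit of each $T_pk$, shows
that $k\in N(\T)$ if and only if $k\in N(\T_Q)$ for all minimal sets $Q$. By
Proposition~\ref{prop:neumann}(c), assertion (2) thus says that
$f-h\in N(\T)$. Now use Lemma~\ref{lem:abstract}(b), which also gives the
last claim.

(1)$\imp$(2): The set $C:=\co\T f+\Fix\T$ is convex and invariant. It
contains all $T_p(f-h_Q)$, and $f-h_Q\in N(\T_Q)$. So
$\inf_{k\in C}\|k\|_Q=0$ for every $Q$. By Lemma~\ref{lem:minimax} there are
$p_n$ and $h_n\in\Fix\T$ with $\|T_{p_n}f-h_n\|\le1/n$. For each $Q$ the
decomposition
\[
T_{p_n}f-h_n=(h_Q-h_n)+T_{p_n}(f-h_Q)\in\Fix\T_Q\oplus N(\T_Q)
\]
and Lemma~\ref{lem:abstract}(b) give $\|h_Q-h_n\|_Q\le1/n$.
Lemma~\ref{lem:minimax}, applied to the set $\{h_n-h_l\}$, now shows
$\|h_n-h_l\|\le1/n+1/l$. Hence $(h_n)$ converges to some $h\in\Fix\T$, and
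$\|h-h_Q\|_Q=0$ for every $Q$.

The implication (2)$\imp$(1) is trivial.
\end{proof}

Next we separate the contribution of the invariant measures from that of the
other minimal sets.

\begin{definition}
A minimal set $Q$ is \emph{singular} if every $m\in Q$ is singular with
respect to every invariant measure.
\end{definition}

\begin{lemma}\label{lem:decomp}
Every minimal set has the form $Q=t\mu+(1-t)Q_1$ with $t\in[0,1]$, an
invariant measure $\mu$ and a singular minimal set $Q_1$. A term with
coefficient $0$ is omitted.
\end{lemma}

\begin{proof}
Let $D$ be the set of all $\rho\in\Fix\cS'$ with $0\le\rho\le m$ for some
$m\in Q$. It is compact and contains $0$, so it has an element $\rho$ of
maximal mass $t$. The set $\{m\in Q:m\ge\rho\}$ is nonempty, compact, convex
and invariant, hence equal to $Q$. If $t=1$, then $Q=\{\rho\}$. Otherwise
$Q_1:=(Q-\rho)/(1-t)$ is a minimal set, and we claim that it is singular.

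If not, there are $m\in Q_1$ and an invariant measure $\nu$ with
$m\wedge\nu=u\nu\ne0$, where $0\le u\le1$. We have
$S_g'(u\nu)=(S_g^*u)\nu$, where $S_g^*$ is the adjoint of the contraction
$S_g$ on real $L^2(K,\nu)$. The element $v$ of minimal norm in the closed
convex hull of $\{S_g^*u:g\in G\}$ is fixed by all $S_g^*$. Thus
$S_{p_n}'(u\nu)\to v\nu\in\Fix\cS'$ in norm for suitable $p_n$. The measure
$v\nu$ is positive and has the same mass as $u\nu$. A cluster point
$m'\in Q_1$ of $(S_{p_n}'m)$ satisfies $m'\ge v\nu$. Hence
$\rho+(1-t)v\nu\in D$, contradicting the maximality of $t$.
\end{proof}

We say that $\T$ satisfies (NS), for ``no singular fixed vectors'', if
\begin{equation}
\Fix\T_Q=\{0\}\quad\text{for every singular minimal set }Q.\tag{NS}
\end{equation}
This is exactly the condition under which $\T$ can be averaged. Below, a
supremum over the empty set is $0$.

\begin{prop}\label{prop:NS}
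The following assertions are equivalent.
\begin{enumerate}[(1)]
\item $\T$ satisfies \textup{(NS)}.
\item Every nonempty convex invariant set $C\subseteq C(K,H)$ satisfies
\[
\inf_{k\in C}\|k\|=\sup_{\mu\textup{ invariant}}\ \inf_{k\in C}\|k\|_\mu .
\]
\item $\T$ has a right ergodic net.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\imp$(2): Only ``$\le$'' needs a proof. Take $Q$ from
Lemma~\ref{lem:minimax} and decompose it as in Lemma~\ref{lem:decomp}. Then
$\|\cdot\|_Q^2=t\|\cdot\|_\mu^2+(1-t)\|\cdot\|_{Q_1}^2$, and
$N(\T_{Q_1})=L^2(Q_1,H)$ by (NS) and Proposition~\ref{prop:neumann}(c). So
for every $l\in C$,
\[
\inf_{k\in C}\|k\|^2\le\inf_p\|T_pl\|_Q^2
\le t\|l\|_\mu^2+(1-t)\inf_p\|T_pl\|_{Q_1}^2=t\|l\|_\mu^2 .
\]

(2)$\imp$(3): If $k\in R(\T)$, then $P_\mu k=0$ for all invariant $\mu$. By
(2) and \eqref{eq:psi}, $\inf_p\|T_pk\|=0$. Since $R(\T)$ is invariant,
$R(\T)=N(\T)$ follows, and Lemma~\ref{lem:abstract}(c) applies.

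(3)$\imp$(1): We adapt the total variation argument of
\cite[Lemma~2.6]{schreiber}. Let $Q$ be singular, $h\in\Fix\T_Q$ and
$m\in Q$. Regard $h$ as an element of $L^2(K,H,m)$ and put $\sigma:=|h|m$.
For $0\le u\in C(K)$ we have
\begin{equation}\label{eq:variation}
\int_Ku\,d\sigma=\sup\{|\sk{f,h}_m|:f\in C(K,H),\ |f|\le u\}.
\end{equation}
Indeed, ``$\ge$'' is clear. For ``$\le$'' approximate $h/|h|$, taken to be
$0$ where $h=0$, in $L^2(K,H,m)$ by continuous functions $w_n$. Composing
with the nearest point projection onto the unit ball of $H$, we may assume
$|w_n|\le\one$. Then use $f=uw_n$.

By (3), $f-T_gf\in N(\T)$ for all $f\in C(K,H)$, so
$f-T_gf\perp\Fix\T_Q$. For $|f|\le u$ this yields
\[
|\sk{f,h}_m|=|\sk{T_gf,h}_m|\le\int_KS_gu\,d\sigma .
\]
By \eqref{eq:variation}, $\sigma\le S_g'\sigma$. Both measures have the same
mass, so $\sigma\in\Fix\cS'$. As $\sigma\ll m$ and $Q$ is singular,
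$\sigma=0$. Thus $\|h\|_m=0$ for all $m\in Q$.
\end{proof}

\begin{cor}\label{cor:transfer}
The semigroup $\cS$ has a right ergodic net if and only if there is no
singular minimal set. In this case every $\T$ dominated by $\cS$ satisfies
\textup{(NS)}.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:NS} to $\T=\cS$ and note that
$0\ne\one\in\Fix\cS_Q$ for every $Q$.
\end{proof}

The corollary applies if $\cS$ is mean ergodic, since the mean ergodic
projection forms a constant right ergodic net. It also applies if $\cS$ is
right amenable in the strong operator topology, since such semigroups have
right ergodic nets \cite[Corollary~1.5]{schreiber-nets}.

For $f\in C(K,H)$ the function $\psi_f$ of \eqref{eq:psi} is upper
semicontinuous on the set of invariant measures, as an infimum of continuous
functions. It is also affine. Indeed, let $\mu=t\mu_1+(1-t)\mu_2$ with
$0<t<1$ and $\mu_1,\mu_2$ invariant. Lemma~\ref{lem:abstract}(d), applied to
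the canonical maps $L^2(K,H,\mu)\to L^2(K,H,\mu_i)$, gives
\begin{equation}\label{eq:restrict}
P_\mu f=P_{\mu_i}f\quad\mu_i\text{-a.e.}\qquad(i=1,2).
\end{equation}
By Bauer's maximum principle, $\psi_f$ therefore attains its maximum over
any nonempty closed face of the set of invariant measures at an ergodic
measure.

\begin{cor}\label{cor:local}
Suppose that $\T$ satisfies \textup{(NS)}, and let $(A_\alpha)$ be any right
ergodic net for $\T$. Then every $f\in C(K,H)$ satisfies
\begin{equation}\label{eq:norm}
\lim_\alpha\|A_\alpha f\|=\sup_{\mu\textup{ ergodic}}\|P_\mu f\|_\mu ,
\end{equation}
and the following assertions are equivalent.
\begin{enumerate}[(1)]
\item $P_\mu f\in\Fix\T$ for every invariant measure $\mu$.
\item $P_\mu f$ lies in the closure of $\Fix\T$ in $L^2(K,H,\mu)$ for every
invariant measure $\mu$.
\item $f\in\Fix\T\oplus R(\T)$.
\item $\T$ is mean ergodic on $Y_f$.
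\item $A_\alpha f$ converges weakly to a fixed point of $\T$.
\item $A_\alpha f$ converges uniformly to a fixed point of $\T$.
\end{enumerate}
In this case the limit represents $P_\mu f$ for every invariant measure
$\mu$.
\end{cor}

\begin{proof}
Formula \eqref{eq:norm} follows from Lemma~\ref{lem:abstract}(c),
Proposition~\ref{prop:NS}(2) with $C=\co\T f$, and the preceding paragraph.
Since $R(\T)=N(\T)$, Lemma~\ref{lem:abstract} shows that the sum in (3) is
direct and closed, and that (4)$\Leftrightarrow$(3)$\imp$(6)$\imp$(5). If
$h$ is the limit in (5), then $f-h\in R(\T)$ because
$f-A_\alpha f\in R(\T)$. So (5)$\imp$(3). Lemma~\ref{lem:abstract}(d) gives
(3)$\imp$(1) and the last claim, and (1)$\imp$(2) is trivial.

(2)$\imp$(3): For $C=\co\T f+\Fix\T$ the right-hand side in
Proposition~\ref{prop:NS}(2) vanishes. Hence $0\in\ol C$. As
$C\subseteq f+\Fix\T+R(\T)$ and the sum $\Fix\T\oplus R(\T)$ is closed, (3)
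follows.
\end{proof}

For characters and uniquely ergodic actions of abelian groups,
\eqref{eq:norm} is due to Robinson \cite{robinson} and Lenz \cite{lenz}. We
come to the main result.

\begin{thm}\label{thm:main}
Let $\cS$ be a representation of a semigroup $G$ by Markov operators on
$C(K)$ and let $\T$ be a representation on $C(K,H)$ dominated by $\cS$. Then
the following assertions are equivalent.
\begin{enumerate}[(1)]
\item $\Fix\T$ is dense in $\Fix\T_\mu$ for every invariant measure $\mu$,
and $\Fix\T_Q=\{0\}$ for every singular minimal set $Q$.
\item $\T$ is mean ergodic.
\item $\T$ satisfies \textup{(NS)} and $\Fix\T$ separates $\Fix\T'$.
\item $\T$ satisfies \textup{(NS)} and
$C(K,H)=\Fix\T\oplus\ol{\lin}\rg(I-\T)$.
\item $\T$ has a right ergodic net, and for some/every such net $(A_\alpha)$
and all $f\in C(K,H)$ the net $(A_\alpha f)$ converges weakly/uniformly to a
fixed point of $\T$.
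\end{enumerate}
In this case the mean ergodic projection $P$ satisfies $Pf=P_\mu f$
$\mu$-a.e.\ for every invariant measure $\mu$. If $\cS$ is right amenable or
mean ergodic, then there are no singular minimal sets.
\end{thm}

\begin{proof}
Each of the five assertions implies (NS). For (5) this is
Proposition~\ref{prop:NS}, and for (2) apply the same proposition to the
constant net $P$. So we may assume (NS). Then (2), (4) and (5) are
equivalent by Corollary~\ref{cor:local}. The annihilator of $R(\T)$ is
$\Fix\T'$ and $\Fix\T\oplus R(\T)$ is closed, so the Hahn-Banach theorem
gives (3)$\Leftrightarrow$(4).

Since $P_\mu C(K,H)$ is dense in $\Fix\T_\mu$, the first half of (1) holds
if and only if every $f$ satisfies assertion (2) of
Corollary~\ref{cor:local}. This proves (1)$\Leftrightarrow$(4). The last two
claims are contained in Corollaries~\ref{cor:local} and~\ref{cor:transfer}.
\end{proof}

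For finite mixtures of ergodic measures, density improves to equality.

\begin{lemma}\label{lem:ergodic}
\leavevmode
\begin{enumerate}[(a)]
\item If $\mu$ is ergodic and $h\in\Fix\T_\mu$, then $|h|$ is $\mu$-a.e.\
constant. In particular, $\Fix\cS_\mu=\CC\one$.
\item If $\T$ is mean ergodic and $\mu$ is a convex combination of finitely
many ergodic measures, then $\Fix\T_\mu\subseteq\Fix\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Domination passes to $L^2$, so $u:=|h|$ satisfies $u\le S_gu$. The
integrals agree, hence $S_gu=u$. A Hilbert space contraction has the same
fixed vectors as its adjoint, so $u\mu\in\Fix\cS'$. For $c>0$ the measure
$\rho:=(u\mu)\wedge(c\mu)$ satisfies $S_g'\rho\le\rho$, and thus
$S_g'\rho=\rho$. As $\rho\le c\mu$ and $\mu$ is extreme, $\rho$ is a
multiple of $\mu$. So $\min\{u,c\}$ is constant for every $c$, and $u$ is
constant. For $v\in\Fix\cS_\mu$ apply this to $v$, $v+\one$ and $v+i\one$.

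(b): By (a) there is $c>0$ such that $|h|\le c\|h\|_\mu$ a.e.\ for all
$h\in\Fix\T_\mu$. Given such an $h$, approximation and truncation provide
$f\in C(K,H)$ with $\|f\|\le c\|h\|_\mu$ and
$\|h-f\|_\mu\le\frac12\|h\|_\mu$. Since $Pf=P_\mu f$ a.e., the function
$h_1:=Pf\in\Fix\T$ satisfies the same two estimates. Repeating this with
$h-h_1$, and so on, we obtain a uniformly convergent series $\sum_nh_n$ in
$\Fix\T$ which represents $h$.
\end{proof}

\begin{remark}
If $\mu$ is the only invariant measure, it follows that $\T$ is mean ergodic
if and only if (NS) holds and $\Fix\T_\mu\subseteq\Fix\T$. For amenable
$\cS$ this contains \cite[Theorems~1.7 and~2.8]{schreiber}. The proofs there
use that $\Fix\T_\mu$ is finite dimensional, which need not be the case
here.
\end{remark}

\begin{remark}
Domination cannot be relaxed to $|T_gf|\le cS_g|f|$ with an arbitrary
constant $c$, and $H$ cannot be an arbitrary Banach space. Let $K$ be a
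point and let $\T$ consist of $I$ and the two maps
$T_j(a_1,a_2)=(a_j,a_j)$ on $\CC^2$, which are contractions for the maximum
norm. Assertion (1) of Theorem~\ref{thm:main} holds trivially. But
$PT_1=T_1\ne T_2=PT_2$ for all $P\in\ol{\co}\,\T$.
\end{remark}

\section{Semigroups of weighted Koopman operators}
\label{sec:koopman}

Now let $G$ act on $K$ by continuous maps, the unit $e$ acting as the
identity, and let $S_gf(x)=f(gx)$. A \emph{contractive cocycle} assigns to
each $(g,x)\in G\times K$ a linear contraction $\gamma(g,x)$ of $H$,
strongly continuous in $x$, such that $\gamma(e,x)=I$ and
\[
\gamma(g_1g_2,x)=\gamma(g_2,x)\gamma(g_1,g_2x)\qquad(g_1,g_2\in G,\ x\in K).
\]
In this section $\T=\gamma\cS$ is the representation
$T_gf(x)=\gamma(g,x)f(gx)$ on $C(K,H)$. It is dominated by $\cS$.

The invariant measures supported in a given closed set form a closed face.
So if there is such a measure, there is an ergodic one. For $x\in K$ let
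$E(x)$ be the set of ergodic measures supported in $\ol{Gx}$.

\begin{lemma}\label{lem:koopman}
Let $h\in\Fix\T$ and $x\in K$.
\begin{enumerate}[(a)]
\item $|h|(x)\le\|h\|_m$ for every $m\in M^1(K)$ supported in $\ol{Gx}$.
\item If $\mu$ is a limit of ergodic measures, then $|h|$ is constant on
$\supp\mu$.
\item If \textup{(NS)} holds and $E(x)=\emptyset$, then $h(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): From $h(x)=\gamma(g,x)h(gx)$ we get $|h|\ge|h|(x)$ on $\ol{Gx}$.

(b): The variance $\int|h|^2\,d\mu-(\int|h|\,d\mu)^2$ is continuous in
$\mu$, and it vanishes for ergodic $\mu$ by Lemma~\ref{lem:ergodic}(a).

(c): Take a minimal set $Q\subseteq M^1(\ol{Gx})$. Since $\ol{Gx}$ supports
no invariant measure, $t=0$ in Lemma~\ref{lem:decomp}, so $Q$ is singular.
Hence $\|h\|_Q=0$, and (a) applies.
\end{proof}

\begin{thm}\label{thm:two-local}
Let $G$ act on $K$ and let $\gamma$ be a contractive cocycle such that
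$\T=\gamma\cS$ satisfies \textup{(NS)}, as it does if $\cS$ is right
amenable. For $f\in C(K,H)$ the following assertions are equivalent.
\begin{enumerate}[(1)]
\item For any two ergodic measures $\mu_1,\mu_2$, not necessarily distinct,
some $h\in\Fix\T$ represents both $P_{\mu_1}f$ and $P_{\mu_2}f$.
\item $\T$ is mean ergodic on $Y_f$.
\item $A_\alpha f$ converges uniformly to a fixed point of $\T$ for
some/every right ergodic net $(A_\alpha)$.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary~\ref{cor:local} gives (2)$\Leftrightarrow$(3)$\imp$(1).

(1)$\imp$(3): We construct the limit $F$ pointwise. For each ergodic $\mu$
choose $h_\mu\in\Fix\T$ representing $P_\mu f$. If $\mu\in E(x)$ and
$h\in\Fix\T$ is another representative, then $h(x)=h_\mu(x)$ by
Lemma~\ref{lem:koopman}(a) applied to $h-h_\mu$. Together with (1) this
shows that
\[
F(x):=h_\mu(x)\qquad(\mu\in E(x))
\]
does not depend on $\mu$. If $E(x)=\emptyset$ we put $F(x):=0$. Note that
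$F$ vanishes at every common zero of $\Fix\T$, and that by
Lemma~\ref{lem:koopman}(c) each $x$ with $E(x)=\emptyset$ is such a zero. In
both cases (1) yields:
\begin{equation}\label{eq:interpolate}
\text{for $x\in K$ and $\nu$ ergodic, some $h\in\Fix\T$ represents $P_\nu f$
and has $h(x)=F(x)$.}
\end{equation}

\emph{$F$ represents $P_\nu f$ for every ergodic $\nu$.} Let $x\in\supp\nu$
and take $h$ from \eqref{eq:interpolate}. The continuous functions $h$ and
$h_\nu$ agree on $\supp\nu$, so $F(x)=h_\nu(x)$.

\emph{$F$ is fixed.} If there is $\mu\in E(gx)\subseteq E(x)$, then
$\gamma(g,x)F(gx)=\gamma(g,x)h_\mu(gx)=h_\mu(x)=F(x)$. If $E(gx)=\emptyset$,
then $gx$ is a common zero of $\Fix\T$, hence so is $x$, and both sides
vanish.

\emph{$F$ is continuous.} Let $x_i\to x$ be a convergent net. It suffices to
find a subnet along which $F(x_i)\to F(x)$. If $E(x_i)=\emptyset$ along a
subnet, then these $x_i$ and their limit $x$ are common zeros of $\Fix\T$,
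and we are done. Otherwise we may assume that there are $\mu_i\in E(x_i)$
converging to an invariant measure $\mu$. Choose an ergodic measure $\nu$
supported in $L:=\supp\mu$, and take $h$ from \eqref{eq:interpolate} for $x$
and $\nu$.

Let $\nu'$ be any ergodic measure supported in $L$, and let $h'\in\Fix\T$
represent both $P_\nu f$ and $P_{\nu'}f$. The function $|h-h'|$ vanishes on
$\supp\nu$, and it is constant on $L$ by Lemma~\ref{lem:koopman}(b). So
$h=h'$ on $L$, and $\psi_{f-h}(\nu')=0$. The maximum principle on the face
of invariant measures supported in $L$ gives $\psi_{f-h}(\mu)=0$. By
Lemma~\ref{lem:koopman}(a) and upper semicontinuity,
\[
\limsup_i\|F(x_i)-h(x_i)\|_H^2\le\limsup_i\|h_{\mu_i}-h\|_{\mu_i}^2
=\limsup_i\psi_{f-h}(\mu_i)\le\psi_{f-h}(\mu)=0 .
\]
Since $h(x_i)\to h(x)=F(x)$, we obtain $F(x_i)\to F(x)$.

Thus $F\in\Fix\T$ and $P_\nu(f-F)=0$ for all ergodic $\nu$. By
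\eqref{eq:norm}, $A_\alpha f-F=A_\alpha(f-F)$ tends to $0$ uniformly.
\end{proof}

\begin{thm}\label{thm:two}
Let an arbitrary semigroup $G$ act on $K$, let $\gamma$ be a contractive
cocycle and $\T=\gamma\cS$. Then the following assertions are equivalent.
\begin{enumerate}[(1)]
\item $\T$ satisfies \textup{(NS)}, and $\Fix\T_\mu\subseteq\Fix\T$ whenever
$\mu=\frac12(\mu_1+\mu_2)$ with $\mu_1,\mu_2$ ergodic.
\item $\T$ is mean ergodic.
\end{enumerate}
If $\cS$ is mean ergodic, they are also equivalent to
\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item $\Fix\T_\mu\subseteq\Fix\T$ for every ergodic measure $\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\imp$(2) follows from Theorem~\ref{thm:two-local} and
\eqref{eq:restrict}. Theorem~\ref{thm:main} and Lemma~\ref{lem:ergodic}(b)
give (2)$\imp$(1), and (1)$\imp$(3) is the case $\mu_1=\mu_2$.

(3)$\imp$(2): Let $\cS$ be mean ergodic with projection $P_\cS$. Then (NS)
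holds by Corollary~\ref{cor:transfer}. Let $f\in C(K,H)$, let
$\mu_1\ne\mu_2$ be ergodic, and let $h_i\in\Fix\T$ represent $P_{\mu_i}f$.
Choose $u\in C(K)$ with $\int u\,d\mu_1=1$ and $\int u\,d\mu_2=0$. The
function $v:=P_\cS u\in\Fix\cS$ has the same integrals. By
Lemma~\ref{lem:ergodic}(a) it equals $1$ $\mu_1$-a.e.\ and $0$ $\mu_2$-a.e.
Hence $vh_1+(\one-v)h_2\in\Fix\T$ represents both $P_{\mu_1}f$ and
$P_{\mu_2}f$, and Theorem~\ref{thm:two-local} applies.
\end{proof}

By Example~\ref{ex:simple}(a), two ergodic measures cannot in general be
replaced by one. For Markov operators no finite number is sufficient.

\begin{example}
Let $K$ be the disjoint union of $[0,1]$ and a convergent sequence of
distinct points $x_1,x_2,\dots$ together with its limit $x_\infty$. Let
$\cS$ be generated by the Markov operator
\[
Sf=f\ \text{ on }L:=[0,1]\cup\{x_\infty\},\qquad
Sf(x_1)=\int_0^1f(t)\,dt,\qquad Sf(x_{n+1})=f(x_n).
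\]
An invariant measure gives the same mass to all $x_n$, $n\in\N$, hence mass
$0$. So the invariant measures are the probability measures on $L$, and the
ergodic ones are the Dirac measures on $L$. A continuous $f$ is fixed if and
only if $f(x_n)=\int_0^1f(t)\,dt$ for all $n\le\infty$. Every function on a
finite subset of $L$ extends to such an $f$. Thus
$\Fix\cS_\mu\subseteq\Fix\cS$ for all finite mixtures $\mu$ of ergodic
measures. Now let $\mu$ be the average of Lebesgue measure and
$\delta_{x_\infty}$. Then $\Fix\cS_\mu=L^2(K,\mu)$, whereas $\Fix\cS$ lies
in a closed hyperplane of this space. By Theorem~\ref{thm:main}, $\cS$ is
not mean ergodic.
\end{example}

In the next two examples $\cS$ is not mean ergodic and $G$ is not amenable.

\begin{example}
Let $G$ be a group and $K$ a $G$-boundary with more than one point. That is,
the orbit closure of each $m\in M^1(K)$ contains all Dirac measures. The
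only minimal set is $Q=M^1(K)$. It is singular, and $L^2(Q,H)=C(K,H)$. By
Theorem~\ref{thm:main}, $\gamma\cS$ is mean ergodic if and only if
$\Fix\gamma\cS=\{0\}$.

In particular, $\chi\cS$ is mean ergodic for every character $\chi\ne\one$,
although $\cS$ does not even have a right ergodic net. Indeed, if
$h\in\Fix\chi\cS$, then $|h(gx)-h(gy)|=|h(x)-h(y)|$ for all $g$. Moving
$\frac12(\delta_x+\delta_y)$ towards a Dirac measure shows that $h$ is
constant, and so $h=0$.
\end{example}

\begin{example}
Let the free group $G\subset SL_2(\Z)$ generated by
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ act on
$K=\R^2/\Z^2$, and let $p$ be uniform on these matrices and their inverses.
By \cite{bflm,benoist}, every $m\in M^1(K)$ with $S_p'm=m$ is a countable
convex combination of Haar measure and uniform measures on finite orbits.
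Each minimal set contains such an $m$ by the Markov-Kakutani theorem, and so
consists of one invariant measure.

Let $\chi\ne\one$ be a character. The moduli of the Fourier coefficients of
an $L^2$-function fixed by $\chi\cS$ are constant along the orbits of the
dual action on $\Z^2\setminus\{0\}$, which are infinite. So $\chi\cS$ has no
nonzero fixed vector for Haar measure, and $\Fix\chi\cS=\{0\}$. By
Theorem~\ref{thm:two}, $\chi\cS$ is mean ergodic if and only if $\chi$ is
nontrivial on the stabilizer of every point with finite orbit. This holds
for all $\chi$ with infinite range.
\end{example}

Example~\ref{ex:simple}(b) has an orbit closure without invariant measure
(for a finite example of this kind see \cite{briceno}). One might hope that
the criterion of \cite{schreiber} at least survives for minimal actions. It
does not. The back-and-forth construction below is borrowed from the theory
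of good measures and dynamical simplices \cite{akin,ibarlucia}.

\begin{prop}
There is a minimal, uniquely ergodic action of a countable group on the
Cantor set whose Koopman semigroup $\cS$ is not mean ergodic. Its invariant
measure $\mu$ satisfies $\Fix\cS_\mu=\CC\one=\Fix\cS$.
\end{prop}

\begin{proof}
Let $Z=B\sqcup\{*\}$ be the $F_2$-space of Example~\ref{ex:simple}(b), and
let $D$ be the countable set of locally constant functions
$Z\to\mathbb{Q}\cap(0,1)$. Inequalities between such functions are meant at
every point. Put $K:=\{0,1\}^{D\times\N}$. For $z\in Z$ let $\mu_z$ be the
product measure on $K$ under which $x_{d,n}=1$ with probability $d(z)$. For
a clopen set $\emptyset\ne U\ne K$ the function $\rho_U(z):=\mu_z(U)$
belongs to $D$, and every element of $D$ arises in this way. Moreover,
\begin{equation}\label{eq:split}
\text{if $d\in D$ and $d<\rho_U$, then $\rho_V=d$ for some clopen
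$V\subset U$.}
\end{equation}
Indeed, take $V=\{x\in U:x_{d/\rho_U,n}=1\}$, where $U$ does not depend on
the coordinate $(d/\rho_U,n)$.

Suppose $\rho_U=\rho_V$. Then $U\mapsto V$ defines an isomorphism between
two finite algebras of clopen sets which preserves all $\mu_z$. Splitting
atoms by \eqref{eq:split}, one can extend any such isomorphism so that its
domain, or its range, contains a prescribed clopen set. Alternating these
steps along an enumeration of the clopen sets gives an automorphism of the
clopen algebra. It comes from a homeomorphism $g_{U,V}$ of $K$ which maps
$U$ onto $V$ and preserves every $\mu_z$. For $\theta\in F_2$ define
$(g_\theta x)_{d,n}:=x_{d\circ\theta,n}$. This homeomorphism sends $\mu_z$
to $\mu_{\theta z}$. Let $G$ be the countable group generated by all
$g_{U,V}$ and $g_\theta$. It fixes $\mu_*$ and permutes the measures
$\mu_b$, $b\in B$.

\emph{The action is minimal.} Given $x\in K$ and a clopen set
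$\emptyset\ne U\ne K$, choose $n$ with $2^{-n}<\rho_U$. Fixing $n$
coordinates with $d=\frac12$ gives a neighbourhood $W$ of $x$ with
$\rho_W=2^{-n}$. By \eqref{eq:split} there is $V\subset U$ with
$\rho_V=\rho_W$, and $g_{W,V}x\in U$.

\emph{The action is uniquely ergodic.} Let $m$ be an invariant measure.
Invariance under the $g_{U,V}$ gives $m(U)=\ell(\rho_U)$ for a function
$\ell:D\to[0,1]$ with $\ell(\frac12)=\frac12$. By \eqref{eq:split},
$\ell(d+d')=\ell(d)+\ell(d')$ whenever $d,d',d+d'\in D$. So $\ell$ extends
to a positive unital $\mathbb{Q}$-linear functional on the locally constant
functions $Z\to\mathbb{Q}$, that is, to a probability measure on $Z$.
Invariance of $m$ under the $g_\theta$ gives $\ell(d\circ\theta)=\ell(d)$.
Hence this measure is $\delta_*$, and $m=\mu_*$.

\emph{$\cS$ is not mean ergodic.} Take $U$ with $\rho_U(*)=\frac13$ and
$\rho_U=\frac23$ on $B$. Every function in the closed convex hull of
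$\cS\one_U$ has integral $\frac13$ for $\mu_*$ and $\frac23$ for $\mu_b$,
$b\in B$. So none of them is constant, while $\Fix\cS=\CC\one$ by
minimality. Finally, $\Fix\cS_{\mu_*}=\CC\one$ by
Lemma~\ref{lem:ergodic}(a).
\end{proof}

\section{Mean ergodicity of skew products}

Let $G$ act on $K$ with Koopman semigroup $\cS$, and let $\Omega$ be a
compact group with Haar measure $\eta$. Let $\gamma:G\times K\to\Omega$ be
continuous in the second variable and satisfy the cocycle equation. We
denote by $\cU$ the Koopman semigroup on $C(K\times\Omega)$ of the action
\[
g(x,\omega)=(gx,\omega\gamma(g,x)).
\]
Each irreducible unitary representation $\pi$ of $\Omega$ on a finite
dimensional space $H_\pi$ gives a contractive cocycle $\pi\circ\gamma$. We
write $\T^\pi:=(\pi\circ\gamma)\cS$.

For uniquely ergodic actions of amenable semigroups the next theorem is
\cite[Corollary~3.2]{schreiber}. The reduction to irreducible
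representations follows \cite[Theorem~3.1]{schreiber}.

\begin{thm}\label{thm:skew}
For an action of an arbitrary semigroup $G$ on $K$ the following assertions
are equivalent.
\begin{enumerate}[(1)]
\item $\cU$ is mean ergodic.
\item $\T^\pi$ is mean ergodic for every irreducible $\pi$.
\item $\cS$ is mean ergodic, and $\Fix\T^\pi_\mu\subseteq\Fix\T^\pi$ for
every nontrivial irreducible $\pi$ and every ergodic measure $\mu$ on $K$.
\end{enumerate}
\end{thm}

\begin{proof}
The isometry
\[
J_\pi:C(K,H_\pi)\to C(K\times\Omega,H_\pi),\qquad
J_\pi f(x,\omega)=\pi(\omega)f(x),
\]
intertwines $\T^\pi$ with the coordinatewise action of $\cU$.

(1)$\imp$(2): The coordinatewise action is mean ergodic, and so is its
restriction to the closed invariant range of $J_\pi$.

(2)$\imp$(1): By Lemma~\ref{lem:abstract}(b) and (d), all coordinates of all
$J_\pi f$ lie in the closed subspace $\Fix\cU\oplus N(\cU)$. They include
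the products of functions in $C(K)$ with matrix coefficients of $\pi$. These
span a dense subspace of $C(K\times\Omega)$ by the Peter-Weyl theorem.

(2)$\Leftrightarrow$(3): The trivial representation gives $\T^\pi=\cS$. For
the other $\pi$ apply the last part of Theorem~\ref{thm:two}.
\end{proof}

We conclude with a mean ergodic version of Furstenberg's theorem on ergodic
group extensions. Under amenability and unique ergodicity it reduces to
\cite[Theorem~3.4]{schreiber}.

\begin{cor}
Let $\cS$ be mean ergodic with projection $P_\cS$, and suppose that
$\mu\times\eta$ is ergodic for every ergodic measure $\mu$ on $K$. Then
$\cU$ is mean ergodic, with projection
\[
PF(x,\omega)=P_\cS\Bigl(\int_\Omega F(\cdot,\omega')\,d\eta(\omega')\Bigr)(x).
\]
\end{cor}

\begin{proof}
Let $\pi$ be nontrivial and irreducible, and let $\mu$ be ergodic. Then
$J_\pi$ extends to an isometric intertwiner from $L^2(K,H_\pi,\mu)$ into
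$L^2(K\times\Omega,H_\pi,\mu\times\eta)$. Its range is orthogonal to the
constants, because $\int_\Omega\pi\,d\eta=0$. By Lemma~\ref{lem:ergodic}(a)
it maps $\Fix\T^\pi_\mu$ into the constants. So $\Fix\T^\pi_\mu=\{0\}$, and
$\cU$ is mean ergodic by Theorem~\ref{thm:skew}.

By \eqref{eq:norm} the mean ergodic projection of $\T^\pi$ is $0$. Hence
both sides of the asserted formula vanish on the coordinates of $J_\pi f$
for nontrivial $\pi$. They also agree on functions of $x$ alone, and the
claim follows by density.
\end{proof}

\end{document}
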